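# Exact Diffusion Law of the Kicked Particle at High-Order Quantum Resonances

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mean kinetic energy $E(t)$ of the kicked particle is studied at quantum resonances (QRs) of *arbitrary* order $q$, for wave packets and incoherent mixtures. For *any* analytic potential and *any* kick strength, it is proved that $E(t)/t$ has a finite limit $D$ at all but finitely many orders. For the standard potential and kick strength $|k|<4$, no order is exceptional. An exact formula gives $D$ as a sum, over all rational quasimomenta, of a quadratic functional of the quasienergy bands. It contains the known formula for the main QRs, and it bounds the growth rate from below without any restriction. Exceptional orders do exist: analytic potentials are constructed for which, at $q=2$, the growth is superlinear or QR occurs at an *irrational* quasimomentum.

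## I. INTRODUCTION

High-order quantum resonances (QRs) of the kicked particle (KP) have been observed with cold atoms [1], but the exact theory of the energy growth of a wave packet has remained confined to the main QRs. In this paper, that theory is extended to high orders. We first recall the model and what is known about it. With unit mass and $\hbar=1$, one period of the motion is generated by

$$\hat U=e^{-ikV(\hat x)}\,e^{-i\tau\hat p^2/2},\qquad V(x)=\sum_mV_me^{-imx}.\tag{1}$$

Throughout, $V$ is real analytic. The quasimomentum $\beta=p \bmod 1$ is conserved. At fixed $\beta$, the position becomes an angle $\theta$ and $\hat p=N+\beta$, where $N=-i\,d/d\theta$ has eigenstates $|n\rangle$. QR, a quadratic growth of the energy at fixed $\beta$, is associated with $\tau=2\pi l/q$, where $l$ and $q$ are coprime positive integers [2]. The integer $q$ is the *order*.

For the main QRs ($q=1$) and $V=\cos x$, a state spread over all $\beta$ gains energy linearly in the number $t$ of kicks [3]. Dana and Dorofeev [4] showed that any rational $\beta$ may be resonant, and they calculated the diffusion coefficient at $q=1$ for general $V$. For a mixture of plane waves with momentum distribution $f(p)$, they found

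$$D=\frac{k^2}{l}\sum_{m>0}m|V_m|^2\sum_{r=0}^{ml-1}f_0\Big(\frac{r}{ml}-\frac12\Big),\qquad f_0(\beta)=\sum_nf(n+\beta).\tag{2}$$

They asked whether cases with $q>1$ can also be solved, at least in part. The obstacle is that for $q>1$ the kicks are represented by noncommuting matrices.

Later work treated transients and higher moments at $q=1$ [5]. For $q>1$, the known results concern the motion at fixed $\beta$. They include a position-space description [6], Guarneri's proof that no band is flat at primitive resonances [7], and the ladder structure of the spectrum [8]. Reference [8] also reports numerically that the bands shrink as the denominator of $\beta$ grows. Localization theorems [9] concern irrational $\tau/2\pi$. To our knowledge, neither the linear law nor its coefficient has been established at a high-order QR, even for weak kicks.

In Sec. II, we state the general diffusion formula. In Sec. III, we calculate the contribution of the neighborhood of one rational $\beta$. In Sec. IV, we show that these contributions account for all of the growth, provided a finite-time "speed condition" holds. In Sec. V, this condition is verified for moderate kicks at every order and for arbitrary kicks at all high orders. In Sec. VI, we construct exceptions. Section VII contains the conclusions.

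## II. GENERAL DIFFUSION FORMULA

### A. Matrix Representation

Up to a constant phase, the evolution operator at fixed $\beta$ is

$$U=KGe^{-i\alpha N},\qquad \alpha=\frac{2\pi\nu}{q},\qquad \nu=l\Big(\beta+\frac q2\Big),\tag{3}$$

where $K=e^{-ikV(\theta)}$, and $G=e^{-i\pi lN(N-q)/q}$ has period $q$ in $N$.

As in Ref. [2], we identify $\psi(\theta)$ with the vector of components $\psi(\theta+2\pi j/q)$, $0\le j<q$. An operator commuting with $e^{iq\theta}$ is then a $q\times q$ matrix function $B(\theta)$. In particular, $K$ is diagonal and $G$ is constant. We write "av" for the mean over a period or a circle, and put

$$\langle B\rangle=\frac1q\sum_{n=0}^{q-1}\langle n|B|n\rangle=\frac1q\,{\rm av}_\theta\,{\rm tr}\,B(\theta).$$

With $A=KG$, one has $U^t=e^{-it\alpha N}A_t$, where $A_t(\theta)=A(\theta+t\alpha)\cdots A(\theta+\alpha)$. The momentum gained in $t$ kicks is the Hermitian matrix

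$$X_t=U^{-t}NU^t-N=-iA_t^{-1}A_t'=\sum_{j=0}^{t-1}U^{-j}X_1U^j.\tag{4}$$

Here $X_1=-kF^{-1}V'F$, with $F=Ge^{-i\alpha N}$. Hence $\|X_t\|\le Ct$ and $\langle X_t\rangle=0$. Positive constants $C$ and $c$ may depend on $k$, $V$, $\tau$ and the initial state, but never on $\beta$ or $t$.

The initial state enters through a nonnegative matrix $\rho_\beta(\theta)$. For a wave packet with momentum representation $\tilde\Psi$, let $\psi_\beta(\theta)=(2\pi)^{-1/2}\sum_n\tilde\Psi(n+\beta)e^{in\theta}$. The $(j,j')$ entry of $\rho_\beta$ is

$$\psi_\beta\Big(\theta+\frac{2\pi j}q\Big)\psi_\beta^*\Big(\theta+\frac{2\pi j'}q\Big)\quad\text{or}\quad\frac1{2\pi}\sum_nf(n+\beta)e^{2\pi in(j-j')/q}$$

for a packet or a mixture, respectively. We assume that $E(0)<\infty$ and that $\rho_\beta(\theta)$ is continuous in $(\beta,\theta)\in\mathbb R^2$. Gaussian packets and thermal mixtures are examples.

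The triangle inequality gives $|E(t)^{1/2}-\mathcal E(t)^{1/2}|\le E(0)^{1/2}$, where

$$\mathcal E(t)=\frac12\int_0^1d\beta\int_0^{2\pi/q}d\theta\ {\rm tr}\,[\rho_\beta X_t^2].\tag{5}$$

Thus $E(t)/t$ and $\mathcal E(t)/t$ have the same limit points. The integrand has period 1 in $\beta$, so $\beta$ may be regarded as a point on a circle.

Now let $\beta$ be rational, with $\nu=r/g$ in lowest terms. Then $e^{-ig\alpha N}$ is a constant permutation matrix, and $U^g$ is an analytic unitary matrix $M(\theta)$. By Rellich's theorem [10],

$$M(\theta)=\sum_b\lambda_b(\theta)P_b(\theta),\qquad\lambda_b=e^{-ig\omega_b},\tag{6}$$

where the real functions $\omega_b$ and the orthogonal projections $P_b$ are analytic on the *whole real line*. Different $\lambda_b$ coincide only at isolated points. The $\omega_b$ are the quasienergy bands, modulo $2\pi/g$, continued analytically through their crossings.

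### B. Statement of the Results

Define $D\in[0,\infty]$ by

$$\boxed{D=\frac1{2\tau}\sum_{\beta\in\mathbb Q\cap[0,1)}\sum_b\int_0^{2\pi/q}\!d\theta\ {\rm tr}[\rho_\beta(\theta)P_b(\theta)]\int_{-\infty}^{\infty}\!d\sigma\,\frac{[\omega_b(\theta+\sigma)-\omega_b(\theta)]^2}{\sigma^2}}\tag{7}$$

We say that the *speed condition* holds if

$$\max_\beta\,\langle X_s^2\rangle<4s^2\quad\text{for some integer }s\ge1.\tag{8}$$

The following statements are proved below.

**(a)** *For all $k$, $V$ and $l/q$, one has $\liminf_{t\to\infty}E(t)/t\ge D$.*

**(b)** *If (8) holds, then $D<\infty$ and $E(t)/t\to D$.*

**(c)** *For any $k$ and $V$ there is a $q_*$ such that (8) holds for all $l/q$ with $q\ge q_*$. It holds for all $q$ if $k^2\,{\rm av}\,V'^2<4$, and for all $q\ge2$ if $V=\cos\theta$ and $|k|<4$.*

**(d)** *Let $\tau=\pi$ and let $\beta_0\in(0,1)$, $\beta_0\ne1/2$, be rational or irrational. There is an analytic kick $kV$ for which $\langle X_t^2\rangle\ge ct^2$ at $\beta_0$. If $\beta_0$ is rational and $\rho_{\beta_0}\not\equiv0$, then $E(t)/t\to\infty$ for this kick.*

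As a check, consider a mixture at $q=1$. There is one band, $\omega=k\sum_{g|m}V_me^{-im\theta}$, and $\rho_\beta=f_0(\beta)/2\pi$. Since $\int4\sin^2(m\sigma/2)\,\sigma^{-2}d\sigma=2\pi|m|$, formula (7) reduces to (2).

For $V=\cos\theta$ and $k\ne0$, Theorem 1 of Ref. [7] states that no band is flat when $g=1$, whatever the order. Hence $D>0$ as soon as $\rho_\beta\not\equiv0$ at one of the $l$ quasimomenta with $g=1$. The growth in (b) is then truly linear.

## III. CONTRIBUTION OF ONE RATIONAL QUASIMOMENTUM

Let $\alpha_0$ correspond to $\nu=r/g$, and put $\alpha=\alpha_0+\eta$, where $\eta=\sigma/t$ and $\sigma\neq0$ is fixed. We show that, for every $\theta$,

$$\lim_{t\to\infty}\frac{X_t(\theta)}t=-\sum_bP_b(\theta)\,\frac{\omega_b(\theta+\sigma)-\omega_b(\theta)}\sigma.\tag{9}$$

The detuning $\eta$ acts as a weak static field on the momentum lattice, and (9) describes the resulting Bloch oscillation. The derivation is a discrete version of the adiabatic theorem with crossings [11].

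Write $U^g=e^{-ig\eta N}M_\eta$, where $M_\eta(\theta)$ is analytic in both variables and $M_0=M$. Let $\theta_j=\theta+jg\eta$ and $W_j=M_\eta(\theta_{j-1})\cdots M_\eta(\theta_0)$. Then

$$X_{gn}(\theta)=\sum_{j<n}W_j^{-1}X_g(\theta_j)W_j.\tag{10}$$

Call a smooth matrix function $Z$ *off-diagonal* if $P_bZP_b=0$ for all $b$. For such a $Z$, we claim that

$$\sum_{j<n}W_j^{-1}Z(\theta_j)W_j=o(t),\quad\text{uniformly in }n\le t/g.\tag{11}$$

There are finitely many crossings between $\theta$ and $\theta+\sigma$. Cutting $Z$ off smoothly near them affects an arbitrarily small fraction of the $t/g$ terms. After the cutoff, $Z=M^{-1}YM-Y$, where

$$Y=\sum_{b\ne b'}\frac{P_bZP_{b'}}{\lambda_{b'}/\lambda_b-1}$$

is smooth. The $j$th term of (11) is then $W_{j+1}^{-1}Y(\theta_{j+1})W_{j+1}-W_j^{-1}Y(\theta_j)W_j+O(\eta)$. The sum telescopes to $O(1)$, which proves the claim.

Next, the change in $W_j^{-1}P_b(\theta_j)W_j$ in one step is $\eta W_j^{-1}Z(\theta_j)W_j+O(\eta^2)$, with

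$$Z=gM^{-1}P_b'M+\big[P_b,\ M^{-1}\partial_\eta M_\eta|_{\eta=0}\big].$$

This $Z$ is off-diagonal, so (11) gives $W_j^{-1}P_b(\theta_j)W_j\to P_b(\theta)$ uniformly in $j$.

Finally, $X_g=-iM^{-1}M'+O(\eta)$, and $-iM^{-1}M'$ equals $-g\sum_b\omega_b'P_b$ plus an off-diagonal part. Insert this in (10) with $n=\lfloor t/g\rfloor$ and divide by $t$. The off-diagonal part drops out by (11), and the rest is a Riemann sum converging to (9).

For $R\ge1$, consider the *windows* $|\alpha-\alpha_0|\le R/t$ around the finitely many rationals with $g\le R$. They are disjoint for large $t$, and $d\beta=d\sigma/(\tau t)$ in each of them. By (9) and bounded convergence, their contribution to $\mathcal E(t)/t$ tends to $D_R$, the part of (7) with $g\le R$ and $|\sigma|\le R$. Since $D_R$ increases to $D$, statement (a) follows.

## IV. CONTRIBUTION OF THE REMAINING QUASIMOMENTA

In this section we assume (8), with $s$ fixed.

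### A. Complex Angles

Complexifying the angle is a standard device for quasiperiodic matrix products [12,13]. For a matrix $B$ with singular values $s_i$ and eigenvalues $z_i$, let $\Lambda(B)=\sum_i\ln_+s_i$, where the subscript denotes the positive part. The inequalities of Horn and Weyl [14], together with $\ln x\le(x^2-1)/2$, give

$$\Lambda(B_1B_2)\le\Lambda(B_1)+\Lambda(B_2),\qquad\sum_i\ln_+|z_i|\le\frac{\Lambda(B^s)}s,\qquad\Lambda(B)\le\tfrac12{\rm tr}(B^\dagger B-1)_+.\tag{12}$$

By (4), $A_s(\theta\mp iy)=A_s(\theta)[1\pm yX_s+O(y^2)]$. Therefore

$$\Delta_\pm\equiv A_s(\theta\mp iy)^\dagger A_s(\theta\mp iy)-1=\pm2yX_s+O(y^2).$$

Since $\langle X_s\rangle=0$, we have $\langle(\pm X_s)_+\rangle=\frac12\langle|X_s|\rangle\le\frac12\langle X_s^2\rangle^{1/2}$. By (8), we can thus fix $\kappa\in(0,1)$ and a small $y>0$, inside the strip of analyticity of $V$, such that

$$\tfrac12\langle(\Delta_\pm)_+\rangle\le\kappa sy\quad\text{for all }\beta.\tag{13}$$

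### B. Band Widths and Gaps

Let $\nu=r/g$ and $d_z(\theta)=\det[z-M(\theta)]$. The matrix $M(\theta+2\pi/q)$ is similar to $M(\theta)$. So is $M(\theta+\alpha)$, because $U$ commutes with $M$. Hence $d_z$ has period $2\pi/(qg)$.

Let $u(\theta)$ be the sum of $\ln_+|z_i|$ over the eigenvalues of $M(\theta\mp iy)$, and let $h(\theta)=\Lambda[A_s(\theta\mp iy)]$. By (12), $u(\theta)\le s^{-1}\sum_{j<g}h(\theta+js\alpha)$. Average this over the shifts $\theta\to\theta+m\alpha$, $0\le m<s$, which leave $u$ unchanged. The result is

$$u(\theta)\le\frac1s\sum_{j<g}h\Big(\theta+\frac{2\pi j}{qg}\Big).$$

The function $h$ has period $2\pi/q$ and is Lipschitz, uniformly in $\beta$. Also, ${\rm av}\,h\le q\kappa sy$ by (12) and (13). Consequently,

$${\rm av}\,u\le\kappa qgy,\qquad\max u\le\kappa qgy+C.\tag{14}$$

Two properties of the spectrum follow.

*The spectrum of $U$ is covered by $qg$ arcs of length $Ce^{-cg}$.* By (14), the coefficients of the polynomial $d_z$ are $O(e^{\kappa qgy})$ on ${\rm Im}\,\theta=\pm y$. Their Fourier frequencies are multiples of $qg$, so on the real axis they are constant up to $O(e^{-(1-\kappa)qgy})$. Each eigenvalue $z$ of $M(\theta)$ therefore satisfies $|d_z(0)|\le Ce^{-(1-\kappa)qgy}$. It thus lies within $Ce^{-(1-\kappa)gy}$ of one of the $q$ eigenvalues of $M(0)$. Taking $g$th roots gives the assertion. This proves, under (8), the shrinking observed in Ref. [8]. A similar effect is known for two-component quantum walks in rational electric fields [15].

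*The spectrum of $U$ has a gap for every $g$.* For $|z|=1$, let $n(z)$ be the number of real zeros of $d_z$ per period, counted with multiplicity. It is finite except for finitely many $z$. By Jensen's formula, $J(y')={\rm av}_\theta\ln|d_z(\theta+iy')|$ is convex, and its slope jumps by $qg\,n(z)$ at $y'=0$. Thus

$$qgy\,n(z)\le J(y)+J(-y)-2J(0).$$

Averaging over $z$ and using (14) gives ${\rm av}\,n\le2\kappa<2$.

Now $\det M$ is a constant times $\exp[-ik\sum_{j<qg}V(\theta+2\pi j/qg)]$, so it has an analytic square root of period $2\pi/(qg)$. Since $M$ is unitary, the periodic function $i^{-q}(z^q\det M)^{-1/2}d_z$ is real. Hence $n(z)$ is even. It must therefore vanish for some $z$, which is then outside the spectrum of $U^g$.

### C. Quasimomenta Close to a Rational

We next show that, for all rational $\nu=r/g$ and all $\eta\neq0$,

$$\|X_t(\alpha_0+\eta)\|\le C\min\Big(t,\frac{1}{g^3|\eta|}\Big)+Cg^{12}(1+|\eta|t).\tag{15}$$

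In this subsection $U$ and $X_n$ refer to $\alpha_0$, and a tilde refers to $\alpha_0+\eta$. Thus $\tilde U=Ue^{-i\eta N}$.

By Sec. IV B, there is a smooth function $\chi$ on the unit circle with $0\le\chi\le1$, ${\rm av}\,\chi<1$, and $\chi=1$ on the spectrum of $U$. For large $g$, cover the spectrum by $qg$ arcs of length $g^{-4}$ and smooth on that scale. This gives ${\rm av}\,\chi\le Cg^{-3}$ and $|\chi'''|\le Cg^{12}$. The function

$$\xi(z)=\frac{\chi-{\rm av}\,\chi}{1-{\rm av}\,\chi}=\sum_{n\ne0}\xi_nz^n$$

then satisfies $\xi(U)=1$, ${\rm av}|\xi|\le Cg^{-3}$, and $\sum n^2|\xi_n|\le Cg^{12}$. The finitely many rationals with small $g$ are absorbed in $C$.

Let $H=\sum\xi_nU^n/n$. Up to a factor $i$, this is the zero-mean primitive of $\xi$ evaluated at $U$, so $\|H\|\le Cg^{-3}$.

Write $\mathcal AB=U^{-1}BU$ and $\partial B=[N,B]$. Then $\partial U^n=U^nX_n$ and $\|\partial^2U^n\|\le Cn^2$. For either sign of $n$, one has $X_n=nX_1+(\mathcal A-1)Y_n$, where $Y_n$ is a sum of at most $n^2$ terms $\pm\mathcal A^jX_1$ with $|j|\le|n|$. Using $\xi(U)=1$, we get

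$$\partial H=X_1+(\mathcal A-1)Y,\qquad Y=\sum_n\xi_nU^nY_n/n.$$

The norms of $Y$, $\partial\mathcal AY$ and $\partial^2H$ are at most $C\sum n^2|\xi_n|\le Cg^{12}$. Moreover, $\tilde{\mathcal A}B=e^{i\eta N}(\mathcal AB)e^{-i\eta N}$, $\mathcal AH=H$, and $\tilde X_1=X_1+O(\eta)$. Taylor's formula therefore yields

$$\tilde X_1=(\tilde{\mathcal A}-1)\Big(\frac H{i\eta}-Y\Big)+O(g^{12}|\eta|).$$

Apply $\tilde{\mathcal A}^j$ and sum over $j<t$. The first term telescopes. Combining the result with $\|\tilde X_t\|\le Ct$ gives (15).

### D. Summation over All Quasimomenta

Let $L=q\lceil\ln^2t\rceil$. We show in the Appendix that there is a constant $C_1$ such that, for large $t$,

$$\langle X_t^2\rangle\le Cg'^2\tag{16}$$

whenever $g'\ge C_1L$ is a continued-fraction denominator of $\nu$.

For irrational $\nu$, let $g'$ be the first such denominator and let $r/g$ be the preceding convergent. Then $g<C_1L$ and $|\nu-r/g|<1/(gg')$. Each $g$ admits $O(g)$ values of $r$, so the set of $\beta$ with $g'>x$ has measure at most $CL/x$.

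The $\theta$ integral in (5) is at most $C\langle X_t^2\rangle$. By (16), the set where $g'\le t^{2/3}$ contributes to $\mathcal E(t)$ at most

$$C\int_0^{t^{2/3}}2x\,\frac Lx\,dx=O(Lt^{2/3})=o(t).$$

On the remaining set, $|\eta|\le Ct^{-2/3}$ relative to a rational with $g<C_1L$, and we use (15). This set has measure $O(Lt^{-2/3})$, and the second term of (15) is $O(L^{12}t^{1/3})$ on it. That term thus contributes only $O(L^{25})$. Outside the windows of Sec. III, the first term contributes at most

$$C\sum_{g\le R}g\int_{|\eta|>R/t}\frac{d\eta}{g^6\eta^2}+C\sum_{g>R}g\int\min\Big(t,\frac1{g^3|\eta|}\Big)^2d\eta\le\frac{Ct}R,$$

since the last integral equals $4t/g^3$. Therefore

$$\limsup_{t\to\infty}\mathcal E(t)/t\le D_R+C/R.$$

Together with (a), this shows that $D$ is finite. Letting $R\to\infty$ proves (b).

## V. VALIDITY OF THE SPEED CONDITION

### A. Moderate Kicks at Any Order

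Since $\langle X_1^2\rangle=k^2\,{\rm av}\,V'^2$, condition (8) holds with $s=1$ if this number is less than 4. For $s=2$, the fact that $K$ commutes with $V'$ gives

$$\langle X_2^2\rangle=2k^2\,{\rm av}\,V'^2+2k^2\,{\rm Re}\,\langle V'F^{-1}V'F\rangle.$$

The contribution of harmonic $m$ to $\langle n|V'F^{-1}V'F|n\rangle$ depends on $n$ through the factor $e^{i\tau mn}$. Its mean over $0\le n<q$ vanishes unless $q$ divides $m$. For $V=\cos\theta$ and $q\ge2$, we thus have $\langle X_2^2\rangle=k^2$, and (8) holds for $|k|<4$.

### B. Arbitrary Kicks at High Orders

Let $\tau$ now be *any* real number, and write $U_a=Ke^{-i\tau N^2/2-iaN}$, with $a=\tau\beta$ treated as an independent angle. The operator $X_s=U_a^{-s}NU_a^s-N$ is still given by the sum in (4). We first prove that

$$m_s(\tau)\equiv s^{-2}\,{\rm av}_a\|X_s|0\rangle\|^2\to0\quad(s\to\infty).\tag{17}$$

The idea is that ballistic motion would make a certain determinant smaller than analyticity in $a$ allows.

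*The asymptotic velocity.* Conjugation by $e^{i\theta}$ turns $U_a$ into $U_{a+\tau}$, up to a phase. Consider bounded measurable families with $e^{-i\theta}B_ae^{i\theta}=B_{a+\tau}$, with the squared Hilbert norm ${\rm av}_a\|B_a|0\rangle\|^2$. Summing the squared moduli of the matrix elements shows that this norm is unchanged by taking adjoints, even if the covariance holds only up to a phase. Applying this to $BU$ and to $B$ shows that $B\mapsto U^{-1}BU$ is an isometry.

By the mean ergodic theorem, $X_s/s$ converges in this norm. (The same construction defines the degree of a cocycle [16].) Along a subsequence, to which we now restrict $s$, it converges strongly for almost every $a$ to a bounded self-adjoint operator $v_a$. The isometry fixes the identity, so ${\rm av}\langle0|v|0\rangle={\rm av}\langle0|X_1|0\rangle=0$.

Suppose that (17) fails, so that $v\ne0$. Then for some $\delta>0$ the spectral projection $P=\mathbf 1(v>2\delta)$ has weight $\mu={\rm av}\langle0|P|0\rangle>0$.

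On finitely supported vectors, $U^{-s}(N/s)U^s=N/s+X_s/s$ tends to $v$. These vectors form a common core, so bounded continuous functions of the operators converge strongly [17]. Hence, for almost every $a$,

$$\|\mathbf 1(N\le\delta s)\,U^sP|0\rangle\|\to0.$$

Let $\ell=\lfloor\delta s\rfloor$. Let $\Pi_I$ project on $-\ell\le n<0$, and $\Pi_-$ on $n<0$. Denote the Hilbert–Schmidt norm by $\|\cdot\|_2$. Covariance and dominated convergence give

$${\rm av}\|\Pi_-U^sP\Pi_I\|_2^2=o(s),\qquad{\rm av}\|[P,\Pi_I]\|_2^2=2\sum_n\min(|n|,\ell)\,{\rm av}|\langle n|P|0\rangle|^2=o(s).$$

It follows that

$$\epsilon_s\equiv(\mu\ell)^{-1}\,{\rm av}\|\Pi_-U^s\Pi_IP\|_2^2\to0.\tag{18}$$

*The determinant.* For $n_0\ge\ell$, truncate $U_a$ to $-n_0\le n<n_0$ and take the $s$th power of the truncated matrix. Let $T$ be the block of this power on $J=\{-n_0,\dots,-1\}$. It is a contraction.

By the Cauchy–Binet formula, $\det T$ is a sum of products of minors over $s-1$ intermediate sets $J'$ of $n_0$ sites. Each set carries the factor $\exp(-ia\sum_{n\in J'}n)$, and the sum in the exponent is smallest *only* for $J'=J$. Thus $\det T$ is a power of $e^{-ia}$ times a polynomial in $e^{-ia}$. The constant term of this polynomial has modulus $|\det K_J|^s$, where $K_J$ is the Toeplitz block of $K$ on $J$. Jensen's inequality, used as in Herman's method [12], gives

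$${\rm av}\ln|\det T|\ge s\ln|\det K_J|.$$

The strong Szegő theorem [18] states that the $n_0\times n_0$ Toeplitz determinant of $\exp(\sum c_me^{im\theta})$, for an analytic exponent, is asymptotic to $\exp(n_0c_0+\sum_{m>0}mc_mc_{-m})$. Hence $\ln|\det K_J|\to-\gamma$ as $n_0\to\infty$, where $\gamma=k^2\sum_{m>0}m|V_m|^2$.

For an upper bound, let $Q=\Pi_IP\Pi_I$. Then $0\le Q\le1$ and ${\rm av}\,{\rm tr}\,Q=\mu\ell$. Since $\ln T^\dagger T\le0$ and the logarithm is concave,

$$2\,{\rm av}\ln|\det T|\le{\rm av}\,{\rm tr}(Q\ln T^\dagger T)\le\mu\ell\,\ln\frac{{\rm av}\,{\rm tr}(QT^\dagger T)}{\mu\ell}.$$

As $n_0\to\infty$, the last fraction tends to $\epsilon_s$. We obtain $-2\gamma s\le\mu\ell\ln\epsilon_s$, which contradicts (18). This proves (17).

*Uniformity in $\tau$.* The function $h_s(\tau,a)=s^{-2}\|X_s|0\rangle\|^2$ is jointly continuous, with periods $4\pi$ and $2\pi$. The triangle inequality gives $m_{2s}\le m_s$. By Dini's theorem, (17) therefore holds uniformly in $\tau$ along $s=2^j$. Fix $s$ such that $m_s(\tau)\le1$ for all $\tau$.

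For $\tau=2\pi l/q$, covariance gives

$$s^{-2}\langle X_s^2\rangle=\frac1q\sum_{j=0}^{q-1}h_s\Big(\tau,\ a+\frac{2\pi j}q\Big).$$

This Riemann sum differs from $m_s(\tau)$ by less than 1 when $q\ge q_*$, uniformly in $\tau$ and $a$. Thus (8) holds, and (c) is proved.

## VI. IRRATIONAL RESONANCES AND SUPERLINEAR GROWTH

We now prove (d). Matrix products whose derivative grows linearly at an irrational frequency are familiar as cocycles of nonzero degree [16]. The task is to realize one with a scalar kick.

Let $\tau=\pi$, so that $\alpha=\pi(\beta_0+1)$ and $2\alpha\notin\pi\mathbb Z$. Take $\phi=2kV$ with $\phi(\theta+\pi)=-\phi(\theta)$. In terms of Pauli matrices, $K=e^{-i\phi\sigma_z/2}$ and $G=e^{i\pi/4}e^{-i\pi\sigma_x/4}$. We look for a constant of the motion of the form

$$Z=u(\theta)\sigma_x+w(\theta+\alpha)\sigma_y+w(\theta)\sigma_z,\qquad u(\theta)^2+w(\theta+\alpha)^2+w(\theta)^2=1.\tag{19}$$

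Here $u(\theta+\pi)=u(\theta)$, $w(\theta+\pi)=-w(\theta)$, and $|w|<1$. Composing the two rotations, one finds that $UZU^{-1}=Z$ precisely when

$$e^{i\phi(\theta)}=\frac{u(\theta)+iw(\theta+\alpha)}{u(\theta-\alpha)-iw(\theta-\alpha)}.\tag{20}$$

The numerator and denominator both have modulus $[1-w(\theta)^2]^{1/2}$, so (20) *defines* a real continuous $\phi$. The sum $\phi(\theta)+\phi(\theta+\pi)$ is a constant multiple of $2\pi$, and we must arrange for it to vanish.

*A smooth solution.* Choose a closed interval $J$ such that $J-\alpha$, $J$ and $J+\alpha$ are disjoint modulo $\pi$. On the unit sphere, remove the four poles $(0,\pm1,0)$ and $(0,0,\pm1)$. Take a smooth loop based at $(1,0,0)$ that is homotopic, in this punctured sphere, to a small counterclockwise circle around $(0,0,1)$.

Let $\mathbf n(\theta)$, $\theta\in J$, run *twice* along the loop. We take it constant near the ends of $J$, with only simple zeros of $n_x$. On $J$, set $u(\theta)=n_x$, $w(\theta+\alpha)=n_y$, and $w(\theta)=n_z$. Elsewhere, modulo $\pi$, set $w=0$ wherever it is still undefined, and let $u$ be the positive root in (19).

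By (20), $\phi=\arg(n_x+in_y)$ on $J$, where it increases by $4\pi$. On $J+\alpha$, $\phi=\arg(n_x+in_z)$, with no net change. Elsewhere, both terms of the fraction have positive real parts, so there is no further winding. Choosing $\phi=-2\pi$ at the left end of $J$ thus gives $\phi(\theta+\pi)=-\phi(\theta)$. Moreover,

$$\int_0^\pi w\phi'\,d\theta=\oint\big[n_z\,d\arg(n_x+in_y)+n_y\,d\arg(n_x+in_z)\big]=4\pi.\tag{21}$$

Indeed, the exterior derivatives of the two terms are opposite multiples of the area form. The integrand is therefore closed, and the path may be shrunk onto the pole.

*An analytic solution.* The function $1-w(\theta)^2-w(\theta+\alpha)^2$ has finitely many zeros modulo $\pi$, all of order two. Approximate $w$ in $C^2$ by a real trigonometric polynomial with odd harmonics. Keep its values and first derivatives unchanged at these zeros and at their translates by $\alpha$.

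For a close enough approximation, the new function $1-w(\theta)^2-w(\theta+\alpha)^2$ has the same double zeros and is positive elsewhere. It has an analytic square root $u$, uniformly close to the old one. The new $\phi$ is analytic and uniformly close to the old one, so it still changes sign under $\theta\to\theta+\pi$. The integral (21), which equals $-\int_0^\pi w'\phi\,d\theta$, remains nonzero.

*Growth of the energy.* Since $Z$ commutes with $U$ and $UX_1U^{-1}=-\phi'\sigma_z/2$, Eq. (4) gives

$$\langle ZX_t\rangle=-\tfrac t2\,{\rm av}(w\phi')\ne0.$$

As $Z^2=1$, the Schwarz inequality yields $\langle X_t^2\rangle\ge ct^2$.

If $\beta_0$ is rational, the projections in (6) are $(1\pm Z)/2$. The relations $\langle X_g\rangle=0$ and $\langle ZX_g\rangle\ne0$ show that the two bands have opposite, nonzero mean slopes. The $\sigma$ integral in (7) then diverges for both bands and all $\theta$. If $\rho_{\beta_0}\not\equiv0$, we get $D=\infty$, and (a) gives $E(t)/t\to\infty$.

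## VII. SUMMARY AND CONCLUSIONS

Linear growth of the KP energy is not a peculiarity of the exactly solvable main QRs. For any analytic kick, $E(t)/t$ converges at all but finitely many orders, and its limit is given by (7). For the standard potential with $|k|<4$, this holds at every rational $\tau/2\pi$, the case $q=1$ being that of Refs. [3,4]. Each rational quasimomentum contributes through the Bloch oscillations in a window of width $\sim1/t$ around it, and the other quasimomenta contribute nothing at leading order.

For general potentials, the exclusion of finitely many orders cannot be dropped. Already at $q=2$ the growth can be superlinear, and QR can occur at an irrational quasimomentum.

Two questions remain open. Our argument gives no explicit value for $q_*$. It also does not decide whether the standard potential has any exceptional order when $|k|\ge4$. At the finitely many orders $2\le q<q_*$, we have in that case only the lower bound (a), unless (8) is verified separately.

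## APPENDIX

Here we derive (16). As in Ref. [19], the spreading is bounded through the resolvent at distance $1/t$ from the spectrum. We show that for every $z$ on the circle $|z|=1+1/t$ there is an almost opaque interval of $L$ momenta within distance $O(g')$ of the origin. Finding such intervals by determinant estimates and a count of arcs follows the general strategy of nonperturbative localization theory [9].

*Mean size of the resolvent.* Let $\Pi$ project on $0\le n<L$. Put $U_y=e^{yN}Ue^{-yN}$, which is $U$ with $\theta$ replaced by $\theta-iy$. Let $B=\Pi U_y\Pi$ and $\Gamma(z)=(z-B)^{-1}$. The $L\times L$ matrix $B$ is similar to a contraction, so its eigenvalues lie in the closed unit disk.

For unit vectors $u,v$ and $|\zeta|=1$, let $B_\zeta=B+\zeta uv^\dagger$. Then

$$\det(z-B_\zeta)=\det(z-B)\,[1-\zeta v^\dagger\Gamma(z)u].$$

Take the logarithm of the modulus and average over $z$ and $\zeta$. Jensen's formula and (12) give

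$${\rm av}_z\ln_+|v^\dagger\Gamma u|\le s^{-1}\max_\zeta\Lambda(B_\zeta^s).$$

The matrix elements of $U_y$ decay exponentially away from the diagonal, so $(1-\Pi)U_y\Pi$ has trace norm $O(1)$, uniformly in $L$ and $\beta$. By telescoping, so does $B_\zeta^s-U_y^s\Pi$. Hence $(B_\zeta^s)^\dagger B_\zeta^s-\Pi$ differs from $\Pi\Delta_+\Pi$ by $O(1)$ in trace norm. Also,

$${\rm tr}(\Pi\Delta_+\Pi)_+\le{\rm tr}\,\Pi(\Delta_+)_+\Pi=L\langle(\Delta_+)_+\rangle.$$

Equations (12) and (13) now give $\Lambda(B_\zeta^s)\le\kappa syL+C$.

For a uniformly distributed unit vector in $\mathbb C^L$, the mean logarithm of the modulus of one component is $-\frac12\sum_{j=1}^{L-1}1/j$. Applying this to $v$ and then to $u$ shows that the mean of $\ln|v^\dagger\Gamma u|$ is at least $\ln\|\Gamma\|-1-\ln L$. Since $\|\Gamma\|_2\le\sqrt L\,\|\Gamma\|$, we obtain

$${\rm av}_z\ln\|\Gamma(z)\|_2\le\kappa yL+C\ln L.\tag{A1}$$

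*Location of a good interval.* Fix $\kappa'\in(\kappa,1)$, and call $z$ *good* if $\|\Gamma(z)\|_2\le e^{\kappa'yL}$. We have $\|\Gamma\|_2\ge\|z-B\|^{-1}\ge c$. By (A1) and Markov's inequality, the good set therefore has measure at least $c$ for large $L$.

By Cramer's rule, this set is defined by the sign of a trigonometric polynomial of degree at most $L$ in $\arg z$. It has at most $2L$ components, and so it contains an arc of length $c/L$.

From (3), $e^{-imq\theta}Ue^{imq\theta}=e^{-2\pi im\nu}U$. The interval $mq\le n<mq+L$ is thus good at $z$ if the original interval is good at $ze^{2\pi im\nu}$. For any $g'$ consecutive values of $m$, the points $m\nu \bmod 1$ leave no gap longer than $3/g'$. If $g'\ge C_1L$ with $C_1$ large, *every* $z$ therefore has a good interval with $1\le m\le g'$.

*Transmission.* Let $\Pi$ now project on this interval, and let $\Pi_<$ and $\Pi_>$ project on its two sides. With $\Pi_o=\Pi_<+\Pi_>$, block inversion gives $\Pi_o(z-U)^{-1}\Pi_o=(z-S)^{-1}$, where

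$$S=\Pi_o\big[U+U\Pi(z-\Pi U\Pi)^{-1}\Pi U\big]\Pi_o.$$

The operator $S$ is a contraction. To see this, take $\varphi=\Pi_o\varphi$ and $\varphi_1=(z-\Pi U\Pi)^{-1}\Pi U\varphi$. Then $U(\varphi+\varphi_1)=S\varphi+z\varphi_1$, and unitarity with $|z|>1$ gives $\|S\varphi\|\le\|\varphi\|$.

Since the interval is good, $\|e^{yN}Se^{-yN}\|\le Ce^{\kappa'yL}$. The two sides are at least $L$ apart, so

$$\|\Pi_>S\Pi_<\|\le Ce^{-(1-\kappa')yL}.$$

In the identity

$$\Pi_>(z-S)^{-1}\Pi_<=(z-\Pi_>S\Pi_>)^{-1}\,\Pi_>S\Pi_<\,(z-S)^{-1}\Pi_<,$$

each resolvent has norm at most $t$. For $0\le n<q$ and all $z$ on the circle, we conclude that

$$\|\mathbf 1(N\ge qg'+L)(z-U)^{-1}|n\rangle\|\le Ct^2e^{-(1-\kappa')yL}.\tag{A2}$$

*Spreading.* Since $U^t=(2\pi i)^{-1}\oint z^t(z-U)^{-1}dz$ and $|z|^t\le e$, the bound (A2) also holds with $U^t$ in place of the resolvent. For large $t$ it is smaller than $t^{-2}$. Negative momenta are treated in the same way, with $-y$ and $\Delta_-$.

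Thus the part of $U^t|n\rangle$ outside $|N|\le Cg'$ has norm $O(t^{-2})$. Finally, $\|(N-n)^2U^t|n\rangle\|\le\|[N,[N,U^t]]\|\le Ct^2$. By the Schwarz inequality, that outer part contributes only $O(1)$ to

$$\|X_t|n\rangle\|^2=\|(N-n)U^t|n\rangle\|^2.$$

The inner part contributes $O(g'^2)$. Averaging over $0\le n<q$ gives (16).

## References

[1] C. Ryu et al., Phys. Rev. Lett. **96**, 160403 (2006); J. F. Kanem et al., Phys. Rev. Lett. **98**, 083004 (2007).

[2] F. M. Izrailev and D. L. Shepelyansky, Theor. Math. Phys. **43**, 553 (1980).

[3] S. Fishman, I. Guarneri, and L. Rebuzzini, J. Stat. Phys. **110**, 911 (2003); S. Wimberger, I. Guarneri, and S. Fishman, Nonlinearity **16**, 1381 (2003).

[4] I. Dana and D. L. Dorofeev, Phys. Rev. E **73**, 026206 (2006); arXiv:nlin/0509035.

[5] I. Dana and D. L. Dorofeev, arXiv:nlin/0608022; P. L. Halkyard, M. Saunders, S. A. Gardiner, and K. J. Challis, Phys. Rev. A **78**, 063401 (2008).

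[6] M. Lepers, V. Zehnlé, and J. C. Garreau, arXiv:0711.1674.

[7] I. Guarneri, *On the Spectrum of the Resonant Quantum Kicked Rotor*, arXiv:0902.3896.

[8] I. Dana, *Staggered-Ladder Quasienergy Spectra for Generic Quasimomentum and Quantum-Dynamical Manifestations*, arXiv:1304.4873.

[9] J. Bourgain, *Green's Function Estimates for Lattice Schrödinger Operators and Applications* (Princeton University Press, 2005); Y. Shi and L. Wen, arXiv:2611.18320 (nearest-neighbor tangent model).

[10] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1976), Chap. II, Theorem 1.10.

[11] T. Kato, J. Phys. Soc. Jpn. **5**, 435 (1950).

[12] M. R. Herman, Comment. Math. Helv. **58**, 453 (1983).

[13] A. Avila, Acta Math. **215**, 1 (2015).

[14] R. A. Horn and C. R. Johnson, *Topics in Matrix Analysis* (Cambridge University Press, 1991), Sec. 3.3.

[15] C. Cedzich et al., arXiv:1302.2081; H. Abdul-Rahman, C. Cedzich, G. Stolz, and A. H. Werner, arXiv:2511.15664.

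[16] K. Frączek, arXiv:math/0002120; R. Krikorian, Ann. Math. **154**, 269 (2001).

[17] M. Reed and B. Simon, *Methods of Modern Mathematical Physics*, Vol. I (Academic Press, 1980), Theorems VIII.20 and VIII.25.

[18] A. Böttcher and B. Silbermann, *Introduction to Large Truncated Toeplitz Matrices* (Springer, 1999), Chap. 5.

[19] D. Damanik and S. Tcheremchantsev, J. Amer. Math. Soc. **20**, 799 (2007).
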